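\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\APS}{\operatorname{APS}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb E}

\title{Exact AnyPrice Shares from Demand Curves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods and agents with additive valuations and
arbitrary entitlements. Ezra and Garbuz proved that all agents can
receive their AnyPrice Share (APS) at once if the entitlements add up to
at most $1-\varepsilon$ and none exceeds
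$\varepsilon^2/(2048\log(8/\varepsilon))$. We give a short,
self-contained proof of this theorem, with $256$ in place of $2048$.
Each agent is represented by a demand curve, which states for every $k$
how many of her $k$ best goods she needs. The Shapley--Folkman lemma
selects the curves, and one picking sequence serves all of them. The
proof sets no goods aside, does not condition the APS certificates, and
uses no rounding theorem for fractional allocations.
\end{abstract}

\section{Introduction}

When indivisible goods are shared, it may be impossible to give everyone
a proportional part of the total value, so fairness has to be measured
against a weaker benchmark. A standard choice is the maximin share (MMS)
of \citet{budish}. It is what one of $n$ agents can ensure by cutting
the goods into $n$ bundles and choosing last. \citet{kpw} showed that
even this benchmark cannot always be met for all agents with additive
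valuations.

One remedy is to have each agent cut the goods into $d>n$ bundles, which
lowers her benchmark to the $1$-out-of-$d$ MMS. This share was shown to
be attainable for $d=2n-2$ by \citet{ahsh}, for $d=\lfloor3n/2\rfloor$
by \citet{hss}, and for $d=4\lceil n/3\rceil$ by \citet{agst}.
\citet{eg} obtained the first bound of the form $n+o(n)$, namely
$d=n+O(\sqrt{n\log n})$. \citet{fg1} have since lowered it to
$n+O(\log^2n)$.

\paragraph{Unequal entitlements.}
The main theorem of \citet{eg} is more general than its consequence for
MMS. It concerns the AnyPrice Share (APS) of \citet{bef}, the value an
agent can buy at adversarial prices when her entitlement is her budget.
The theorem says that every agent can receive her full APS if the
entitlements are individually small and their sum is a little below one.

Its proof divides the goods in two ways: into geometric buckets, and
into ordinary, buffer, and reserve goods. It conditions the agents'
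certificates and takes a vertex of a linear program. It then runs
separate allocation procedures for the heads of the selected bundles,
for their tails, and for the agents who remain fractional. We show that
a single greedy procedure, with no goods set aside, can do the work of
all three.

\subsection{Model}

An instance consists of a finite set $N$ of agents and a set $M$ of
$m\ge1$ goods. Agent $i$ has an entitlement $b_i\in(0,1]$ and an
additive valuation $v_i$ with nonnegative values. We put
$W=\sum_{i\in N}b_i$ and $[k]=\{1,\ldots,k\}$, and we write $\log$ for
the natural logarithm.

\paragraph{Shares.}
Let $\pi$ range over the nonnegative price vectors on $M$ with total
price one, and let $\pi(A)$ be the price of a bundle $A\subseteq M$.
The APS of agent $i$ at budget $b$ is
\[
 \APS_i(b)=\min_\pi\ \max\{v_i(A):A\subseteq M,\ \pi(A)\le b\}.
\]
Her $1$-out-of-$d$ maximin share $\MMS_i(d)$ is the largest $t$ for
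which $M$ splits into $d$ bundles, each worth at least $t$ to her. One
of $d$ disjoint bundles always costs at most $1/d$, so
\begin{equation}\label{eq:mms}
 \APS_i(1/d)\ge\MMS_i(d).
\end{equation}

\paragraph{Allocations.}
Put $t_i=\APS_i(b_i)$. An \emph{APS allocation} consists of pairwise
disjoint bundles $A_i\subseteq M$ with $v_i(A_i)\ge t_i$ for all
$i\in N$. Goods that are left over may be handed out arbitrarily.

\subsection{Our Contribution}

We give a simpler proof of the following theorem. It is Theorem~1 of
\citet{eg}, with an entitlement cap eight times as large.

\begin{theorem}[APS with entitlement slack]\label{thm:main}
Let $\varepsilon\in(0,1/2]$. Every instance with
\[
 W\le1-\varepsilon
 \qquad\text{and}\qquad
 b_i\le\frac{\varepsilon^2}{256\log(8/\varepsilon)}\quad(i\in N)
\]
has an APS allocation.
\end{theorem}

Their guarantee for equal entitlements follows as well.

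\begin{corollary}\label{cor:mms}
For some $d=n+O(\sqrt{n\log n})$, any $n\ge2$ agents can be given
disjoint bundles with $v_i(A_i)\ge\MMS_i(d)$ for all $i$.
\end{corollary}

\paragraph{The proof in outline.}
We describe what an agent needs by a nondecreasing function $f$: for
each $k$, she asks for $\lfloor f(k)\rfloor$ of her $k$ best goods. If
the agents' functions add up to at most $k$ at every $k$, a picking
sequence serves everyone. Agent $i$ can always be satisfied by the line
$2b_ik$, which is twice as expensive as we would like. She can also be
satisfied by a random function whose mean is barely above $b_ik$ and
which lies in a space of small dimension. Among agents whose
entitlements agree within a factor of two, this space is the same. The
Shapley--Folkman lemma therefore removes the randomness for all but a
few of them, and those few use the line.

\subsection{Additional Related Work}

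\paragraph{The closest proofs.}
Four ideas below come from \citet{eg}: grouping ranks geometrically,
replacing the tail of a bundle by a uniform fraction of the tail goods
and one extra good, bounding the number of fractional agents by a
dimension count, and serving those agents at twice their entitlement.
Our contribution is to express all of them through functions that can
simply be added, which makes the machinery that connects them in
\citep{eg} unnecessary. Section~\ref{sec:discussion} compares the two
proofs step by step.

The $n+O(\log^2n)$ theorem of \citet{fg1,fg2} is stated for equal
entitlements, where it is stronger than Corollary~\ref{cor:mms}. It uses
head--tail profiles and an iterative rounding procedure, which solves a
sequence of linear programs with changing checkpoints. \citet{lltwz}
adapt that procedure, and both \citep{fg2} and \citep{lltwz} prove that
$(1-\varepsilon)$-MMS allocations exist for large $n$. The idea of
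placing capacities on prefixes of the ranking, rather than on single
goods, appears in these works. We round only once in each entitlement
class, using fixed blocks.

\paragraph{Proof ingredients.}
Lemma~\ref{lem:picking} is a form of the picking argument behind the
ordering reduction of \citet{bl}. Picking sequences were built from
deadlines by \citet{abm}, and from fractional allocations of chores by
\citet{fh}. Grouping items and then taking a basic solution is a
classical method in bin packing \citep{fdlvl,kk}.

\subsection{Preliminaries}

We need two standard facts and include their proofs. The first is the
dual description of the APS.

\begin{lemma}[APS certificates {\citep{bef}}]\label{lem:certificate}
Every agent $i$ has a random bundle $P\subseteq M$, called her
\emph{certificate}, such that $v_i(P)\ge t_i$ always and
$\Pr(g\in P)\le b_i$ for each $g\in M$.
\end{lemma}

\begin{proof}
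Under every price vector, some bundle worth at least $t_i$ costs at most
$b_i$. By the minimax theorem, one distribution on such bundles has
expected cost at most $b_i$ under all price vectors. Now put the whole
price on $g$.
\end{proof}

\begin{lemma}[Shapley--Folkman {\citep{starr}}]\label{lem:sf}
Let $(X_i)_{i\in I}$ be finitely many finite subsets of a real vector
space of dimension $r$, and let $y_i\in\conv X_i$. There are
$z_i\in\conv X_i$ with $\sum_iz_i=\sum_iy_i$ such that $z_i\in X_i$ for
all but at most $r$ indices $i$.
\end{lemma}

\begin{proof}
The conditions $\sum_{x\in X_i}\alpha_{ix}=1$ for $i\in I$ and
$\sum_{i,x}\alpha_{ix}x=\sum_iy_i$ form $|I|+r$ linear equations with a
nonnegative solution. Take such a solution with the fewest positive
entries. The columns of these entries are independent, since otherwise
we could move along a dependence until an entry vanishes. Hence at most
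$|I|+r$ entries are positive. Each index has at least one of them, so at
most $r$ indices have more than one. Put
$z_i=\sum_{x\in X_i}\alpha_{ix}x$.
\end{proof}

\section{Building Allocations from Demand Curves}\label{sec:curves}

Each agent $i$ fixes a ranking of the goods from most to least valuable,
and $M_i(k)$ denotes the set of her first $k$ goods. A \emph{demand
curve}, or simply a \emph{curve}, is a nondecreasing function
$f:[m]\to[0,\infty)$. It is \emph{sufficient} for agent $i$ if
$v_i(A)\ge t_i$ for every bundle $A$ that satisfies
\[
 |A\cap M_i(k)|\ge\lfloor f(k)\rfloor\qquad(k\in[m]).
\]

\subsection{Serving the Curves}

\begin{lemma}[Picking]\label{lem:picking}
If each agent $i$ has a sufficient curve $f_i$, and
$\sum_{i\in N}f_i(k)\le k$ for all $k\in[m]$, then an APS allocation
exists.
\end{lemma}

\begin{proof}
Start with empty bundles and run rounds $k=1,\ldots,m$. In round $k$,
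each agent $i$ in turn picks her highest-ranked free goods until she
holds $\lfloor f_i(k)\rfloor$ goods in total. Just before any pick of
this round, fewer than $\sum_i\lfloor f_i(k)\rfloor\le k$ goods are
taken, so the picking agent finds a free good among her first $k$.
Thus, after round $k$, agent $i$ holds $\lfloor f_i(k)\rfloor$ goods,
all in $M_i(k)$. By sufficiency, her final bundle is worth at least
$t_i$.
\end{proof}

\subsection{A Sufficient Line}

For the rest of this section we look at one agent. We drop her index and
name the goods $1,\ldots,m$ in the order of her ranking. We also keep
her target $t$ fixed and replace each $v(g)$ by $\min\{v(g),t\}$. This
does not change which bundles are worth at least $t$, so it affects
neither her certificate $P$ nor the sufficiency of any curve. Setting
$v(m+1)=0$, we now have
\[
 t\ge v(1)\ge\cdots\ge v(m)\ge v(m+1)=0.
\]

\begin{claim}[Prefix domination]\label{cl:prefix}
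Let $x\in\mathbb R^m$. If a bundle $A$ satisfies
$|A\cap[k]|\ge\sum_{g\le k}x_g$ for all $k\in[m]$, then
$v(A)\ge\sum_gx_gv(g)$.
\end{claim}

\begin{proof}
Multiply the $k$th inequality by $v(k)-v(k+1)\ge0$ and sum over $k$.
\end{proof}

\begin{claim}[The line]\label{cl:line}
The curve $k\mapsto2bk$ is sufficient.
\end{claim}

\begin{proof}
The certificate gives $t\le\E[v(P)]\le b\,v(M)$. Suppose that
$|A\cap[k]|\ge\lfloor2bk\rfloor\ge2bk-1$ for all $k\in[m]$. Then
Claim~\ref{cl:prefix}, with $x=(2b-1,2b,\ldots,2b)$, gives
$v(A)\ge2b\,v(M)-v(1)\ge t$.
\end{proof}

\subsection{Sufficient Curves in Low Dimension}

Fix an integer $q\ge2$. Cut the positive integers, from left to right,
into $2q$ \emph{blocks} of length $1$, then $q$ blocks of length $2$,
then $q$ blocks of length $4$, and so on. For every integer $j\ge0$, the
first $q(j+1)$ blocks cover exactly $[q2^j]$. Let $\hat k$ be the last
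element of the block containing $k$. A block of length $\ell\ge2$ begins
after $q\ell$, so
\begin{equation}\label{eq:hat}
 k\le\hat k\le(1+1/q)\,k.
\end{equation}
Let $V_j$ be the space of real functions on $[m]$ that are constant on
each block inside $[q2^j]$ and affine on $[m]\setminus[q2^j]$. This
space does not depend on the agent, and
\begin{equation}\label{eq:dim}
 \dim V_j\le q(j+1)+2\le q(j+2).
\end{equation}

\begin{lemma}[Curves from a certificate]\label{lem:curves}
If $b\ge2^{-j}$, then the agent has a random curve, taking finitely many
values, that is always sufficient, always lies in $V_j$, and has mean at
most $(1+1/q)\,bk$ at every $k\in[m]$.
\end{lemma}

\begin{proof}
Put $K=q2^j$ and $T=[m]\setminus[K]$. For the certificate $P$, let
$\lambda_P=v(P\cap T)/v(T)$, or $\lambda_P=0$ if $v(T)=0$. Define
\begin{equation}\label{eq:curve}
 f_P(k)=
 \begin{cases}
  |P\cap[\hat k]|,&k\le K,\\
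  |P\cap[K]|+\lambda_P(k-K)+1,&k>K.
 \end{cases}
\end{equation}
Since $K$ ends a block, $f_P$ is nondecreasing and belongs to $V_j$.

\paragraph{Sufficiency.}
Let $x_g=\mathbf 1_{\{g\in P\}}$ for $g\le K$, and $x_g=\lambda_P$ for
$g>K$. Then $\sum_gx_gv(g)=v(P)\ge t$. Moreover,
$\lfloor f_P(k)\rfloor\ge\sum_{g\le k}x_g$ for every $k\in[m]$. For
$k\le K$ this holds because $f_P(k)$ is an integer and $\hat k\ge k$.
For $k>K$ it holds because the sum equals $f_P(k)-1$.
Claim~\ref{cl:prefix} now shows that $f_P$ is sufficient.

\paragraph{The mean.}
Each good lies in $P$ with probability at most $b$, and hence
$\E[\lambda_P]\le b$. For $k\le K$ we get
$\E[f_P(k)]\le b\hat k\le(1+1/q)\,bk$ by \eqref{eq:hat}. For $k>K$ we
get $\E[f_P(k)]\le bk+1\le(1+1/q)\,bk$, because $bk>bK\ge q$.
\end{proof}

\section{From Entitlement Slack to an APS Allocation}\label{sec:aps}

It remains to choose one curve per agent. We do so under a condition
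that keeps $q$ as a free parameter, and then choose $q$.

\subsection{Selecting the Curves}

\begin{proposition}\label{prop:main}
Let $q\ge2$ be an integer, and let $c\in(0,1]$ be an upper bound on the
entitlements. An APS allocation exists whenever
\begin{equation}\label{eq:condition}
 (1+1/q)\,W+8qc\log_2(16/c)\le1.
\end{equation}
\end{proposition}

\begin{proof}
Split the agents into the classes
$N_j=\{i\in N:2^{-j}\le b_i<2^{1-j}\}$. A class can be nonempty only if
$j\ge J=\lceil\log_2(1/c)\rceil$.

Fix a class $N_j$. For each $i\in N_j$, let $X_i\subseteq V_j$ be the
set of values of the random curve in Lemma~\ref{lem:curves}, and let
$y_i\in\conv X_i$ be its mean. By Lemma~\ref{lem:sf} and \eqref{eq:dim},
there are $z_i\in\conv X_i$ with the same sum as the $y_i$ such that
$z_i\notin X_i$ for at most $q(j+2)$ agents. Put $f_i=z_i$ if
$z_i\in X_i$, and otherwise put $f_i(k)=2b_ik$. Every $f_i$ is
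sufficient, by Lemma~\ref{lem:curves} or Claim~\ref{cl:line}. The
discarded functions $z_i$ are nonnegative, and each line that replaces
one has slope below $4\cdot2^{-j}$. Therefore, for every $k\in[m]$,
\[
 \sum_{i\in N_j}f_i(k)
 \le\sum_{i\in N_j}y_i(k)+4q(j+2)2^{-j}k
 \le\Bigl((1+1/q)\sum_{i\in N_j}b_i+4q(j+2)2^{-j}\Bigr)k.
\]

Now add over the classes. Since $2^{-J}\le c$ and
$J+3\le\log_2(16/c)$,
\[
 \sum_{j\ge J}(j+2)2^{-j}=2(J+3)2^{-J}\le2c\log_2(16/c).
\]
Thus \eqref{eq:condition} gives $\sum_{i\in N}f_i(k)\le k$ for all
$k\in[m]$, and Lemma~\ref{lem:picking} applies.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=8/\varepsilon\ge16$, and take
\[
 q=\lceil2/\varepsilon\rceil\le\frac5{2\varepsilon},
 \qquad
 c=\frac{\varepsilon^2}{256\log s}.
\]
As $64\log s\le s^2$ for $s\ge16$, we have $16/c=64s^2\log s\le s^4$,
and so $\log_2(16/c)\le6\log s$. The left side of \eqref{eq:condition}
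is therefore at most
\[
 \Bigl(1+\frac\varepsilon2\Bigr)(1-\varepsilon)
 +\frac{20}{\varepsilon}\cdot\frac{6\varepsilon^2}{256}
 \le1-\frac\varepsilon2+\frac{15\varepsilon}{32}<1.
\]
The theorem follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mms}]
Give every agent the entitlement $c=1/d$. Condition~\eqref{eq:condition}
becomes
\[
 d\ge n+n/q+8q\log_2(16d).
\]
For $q=\lceil\sqrt{n/\log n}\,\rceil\ge2$, this holds for some
$d=n+O(\sqrt{n\log n})$. Apply Proposition~\ref{prop:main} and
\eqref{eq:mms}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{What the Curves Replace}

In the proof of \citet{eg}, each kind of request has its own supply of
goods, and each supply has to be constructed and shown to be large
enough. Here all requests are charged to the one inequality
$\sum_if_i(k)\le k$, and no good is assigned before the final picking
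sequence. The table lists the steps that this removes or shortens.

\begin{center}
\begin{tabular}{@{}p{0.53\textwidth}p{0.41\textwidth}@{}}
\toprule
In \citep{eg} & Here\\
\midrule
The ordering reduction, the assignment of heads, the division of unused
goods among tails, and two applications of faithful rounding
& Lemma~\ref{lem:picking} and Claim~\ref{cl:prefix}\\[3pt]
Buffer goods, and the count of agents at each cutoff
& The term $+1$ in \eqref{eq:curve}\\[3pt]
Reserve goods, and a separate allocation of them
& The line $2b_ik$\\[3pt]
Conditioning the certificates to avoid the first bucket
& Not needed, as $\hat k=k$ for $k\le2q$\\[3pt]
A capacity system, its feasibility, and a vertex analysis integrated over
all entitlement thresholds
& Lemma~\ref{lem:sf} in each class, and the sum of one series\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Scope}

The order of the cap, $\varepsilon^2/\log(1/\varepsilon)$, is the same
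as in \citep{eg}; only the constant improves. The realization lemma of
that paper also controls the probability with which each good goes to
each agent. This is needed for its best-of-both-worlds theorems, which
we do not reprove, but plays no part in Theorem~\ref{thm:main}.

\end{document}
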